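\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newenvironment{statement}[1]{\par\bigskip\noindent #1 .- \itshape}{\par\bigskip}
\newcommand{\Proof}{\noindent Proof .- }
\newcommand{\fin}{\hfill$\Box$\par\bigskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The best constant in the spectral inequality\\ for degenerate operators and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract .- We prove a Lebeau-Robbiano spectral inequality for the operator $-\frac{d}{dx}(x^{\alpha}\frac{d}{dx})$, $0\leq\alpha<2$, on any set of positive measure. The constant is explicit, and its joint dependence on the frequency, on $\alpha$ and on the measure of the set is optimal. We also find an asymptotic equivalent of the best constant for every interval, characterize the compact sets on which the sup-norm version of the inequality holds, and determine the exponential rate of the cost of impulse control. The proofs rest on one fact: a sum of the first $N$ eigenfunctions is a weighted polynomial, up to a pointwise factor $1+O(1/N)$.

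\bigskip

R\'esum\'e .- Nous d\'emontrons une in\'egalit\'e spectrale explicite et optimale pour l'op\'erateur $-\frac{d}{dx}(x^{\alpha}\frac{d}{dx})$, et nous donnons un \'equivalent de la meilleure constante pour tout intervalle. Nous en d\'eduisons le taux exponentiel du co\^ut du contr\^ole impulsionnel.

\section{Introduction and main results}

This article deals with the best constant in the spectral inequality for the operator
\[
\cP=-\frac{d}{dx}\Big(x^{\alpha}\frac{d}{dx}\Big)\quad\text{in }L^{2}(0,1)\ ,\qquad\alpha\in[0,2)\ .
\]
Its domain consists of the functions $\vartheta\in L^{2}(0,1)$, locally absolutely continuous in $(0,1]$, such that $x^{\alpha/2}\vartheta'$ and $\cP\vartheta$ belong to $L^{2}(0,1)$, $\vartheta(1)=0$, and
\[
\vartheta(0)=0\ \text{ if }\alpha<1\ ,\qquad(x^{\alpha}\vartheta')(0)=0\ \text{ if }\alpha\geq1\ .
\]
All functions are real valued. We write $\|\cdot\|$ and $\|\cdot\|_{\omega}$ for the norms of $L^{2}(0,1)$ and $L^{2}(\omega)$, and we set
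\[
\kappa=\frac{2-\alpha}{2}\ ,\qquad\nu=\frac{|1-\alpha|}{2-\alpha}\ ,\qquad\xi(x)=\cos(\pi x^{\kappa})\ .
\]
The operator $\cP$ is self-adjoint. By \cite{Gu,Mo,CMV}, its eigenvalues and an orthonormal basis of eigenfunctions are
\begin{equation}\label{eig}
\lambda_{n}=\kappa^{2}j_{\nu,n}^{2}\ ,\qquad\Phi_{n}(x)=c_{n}\,x^{(1-\alpha)/2}J_{\nu}(j_{\nu,n}x^{\kappa})\ ,\qquad n\geq1\ ,
\end{equation}
where $j_{\nu,n}$ is the $n$-th positive zero of the Bessel function $J_{\nu}$ and $c_{n}>0$. Let $N(\Lambda)$ be the number of eigenvalues $\lambda_{j}\leq\Lambda$, and let
\[
\cE_{N}=\mathrm{span}\{\Phi_{1},\dots,\Phi_{N}\}\ ,\qquad K_{N}(\omega)=\sup_{f\in\cE_{N}\setminus\{0\}}\frac{\|f\|^{2}}{\|f\|_{\omega}^{2}}\ .
\]
Here is the main theorem.

\begin{statement}{Theorem 1.1}
Let $\alpha\in[0,2)$.

(i) For every measurable set $\omega\subset(0,1)$ with $|\omega|>0$, every $\Lambda>0$ and all real numbers $a_{j}$,
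\[
\sum_{\lambda_{j}\leq\Lambda}|a_{j}|^{2}\leq\left(\frac{24}{(2-\alpha)|\omega|}\right)^{\frac{8\sqrt{\Lambda}}{\pi(2-\alpha)}}\int_{\omega}\Big|\sum_{\lambda_{j}\leq\Lambda}a_{j}\Phi_{j}\Big|^{2}\ .
\]

(ii) Conversely, if $\omega=(1-m,1)$ with $0<m\leq1/2$ and if $\Lambda\geq36$, the best constant in this inequality satisfies
\[
K_{N(\Lambda)}(\omega)\geq\left(\frac{1}{7(2-\alpha)|\omega|}\right)^{\frac{8(\sqrt{\Lambda}-5)}{\pi(2-\alpha)}}\ .
\]
\end{statement}

Spectral inequalities originate in the work of Lebeau and Robbiano \cite{LR}. For the operator $\cP$ and an open set $\omega$, Buffe and Phung \cite{BP} obtained the constant $Ce^{C\Lambda^{\sigma}}$, with $\sigma=3/4$ if $\alpha\neq1$ and any $\sigma>3/4$ if $\alpha=1$. The best result known to us is due to Buffe, Phung and Slimani \cite{BPS}. Combining Carleman estimates with the moment method, they reached
\[
C\exp\Big(\frac{C\sqrt{\Lambda}}{(2-\alpha)^{2}}\Big)\ ,
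\]
where $\omega$ is open and $C=C(\omega)$ is not specified. Theorem 1.1 lowers $(2-\alpha)^{-2}$ to $(2-\alpha)^{-1}\ln\frac{1}{2-\alpha}$ as $\alpha\to2$, gives the dependence on $\omega$, and shows that neither can be improved. Measurable sets were treated by propagation of smallness in \cite{AE,AEWZ}, and in \cite{YGGS} for a degenerate equation. The new point here is the size of the constant.

\bigskip

For an interval, the best constant can be computed up to a factor $1+o(1)$. For $R>1$ and $R'\geq1$, put
\[
F_{N}(R,R',r,r')=\frac{\Gamma(r+1)}{2\pi}\left(\frac{R(R+R')}{1+RR'}\right)^{r'}\frac{R^{2N-1}}{\big(2N(1-R^{-2})\big)^{r+1}}\ ,
\]
and put $F_{N}=0$ if $R=1$.

\begin{statement}{Theorem 1.2}
Let $\alpha\in[0,2)$ and let $\omega=(a,b)\subsetneq(0,1)$ be nonempty. Set $A=\xi(b)$, $B=\xi(a)$ and define $R_{0},R_{1}\geq1$ by
\[
\frac{R_{0}+R_{0}^{-1}}{2}=\frac{2-A-B}{B-A}\ ,\qquad\frac{R_{1}+R_{1}^{-1}}{2}=\frac{2+A+B}{B-A}\ .
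\]
Then, as $N\to\infty$,
\[
K_{N}(\omega)\sim F_{N}(R_{0},R_{1},\nu,\tfrac12)+F_{N}(R_{1},R_{0},\tfrac12,\nu)\ ,
\]
unless both $\nu=1/2$ and $R_{0}=R_{1}$. In that symmetric case, the same holds with the right-hand side multiplied by $R_{0}^{2}/(R_{0}^{2}+1)$.
\end{statement}

In particular, $\Lambda^{-1/2}\ln K_{N(\Lambda)}(\omega)$ tends to $\frac{4}{\pi(2-\alpha)}\ln\max(R_{0},R_{1})$. If $0<a<b$ are fixed and $\alpha\to2$, then $B-A\sim\frac12\pi^{2}\kappa^{2}(\ln^{2}a-\ln^{2}b)$, so this limit is equivalent to
\[
\frac{8}{\pi(2-\alpha)}\ln\frac{1}{2-\alpha}\ .
\]
Thus the blow-up rate in Theorem 1.1, including the number $8/\pi$, is attained on every interval that stays away from the degeneracy.

\bigskip

Potential theory gives the exponential rate for more general sets. If $S\subset[-1,1]$ is compact with positive logarithmic capacity, let $g_{S}$ be the Green function of $\mathbb{C}\setminus S$ with pole at infinity. If the capacity is zero, let $g_{S}=+\infty$. For a nonempty compact set $E\subsetneq[0,1]$, define
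\[
\gamma_{\alpha}(E)=\frac{4}{\pi(2-\alpha)}\ \sup_{[-1,1]\setminus\xi(E)}g_{\xi(E)}\ .
\]

\begin{statement}{Theorem 1.3}
Let $\alpha\in[0,2)$.

(i) If $\omega$ is a finite union of nonempty open intervals and $\overline{\omega}\subsetneq[0,1]$, then $\Lambda^{-1/2}\ln K_{N(\Lambda)}(\omega)\to\gamma_{\alpha}(\overline{\omega})$ as $\Lambda\to\infty$.

(ii) Let $E\subset(0,1)$ be compact and nonempty, and let $K_{N}^{\infty}(E)\leq+\infty$ be the supremum of $\|f\|^{2}/\max_{E}|f|^{2}$ over $\cE_{N}\setminus\{0\}$. Then $\Lambda^{-1/2}\ln K^{\infty}_{N(\Lambda)}(E)\to\gamma_{\alpha}(E)$. In particular, a bound $K^{\infty}_{N(\Lambda)}(E)\leq Ce^{C\sqrt{\Lambda}}$ holds if and only if $E$ has positive logarithmic capacity.
\end{statement}

For nondegenerate operators, spectral inequalities on sets of measure zero were obtained under conditions of Hausdorff content in \cite{BM,HWW,X} and of capacity in \cite{Mu}.

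\bigskip

We use no Carleman estimate. When $\alpha=0$, an element of $\cE_{N}$ is $\sin(\pi x)$ times a polynomial in $\cos(\pi x)$, and statements of the above kind belong to classical polynomial theory (see \cite{BE,Sl,Sz1}, and \cite{Ma} for the use of the Remez inequality in control). We show that for every $\alpha$ such a representation remains true up to a pointwise factor $1+O(1/N)$, uniformly on $\cE_{N}$ (Corollary 2.1). Because the error is multiplicative, it does no harm on sets where the function is exponentially small.

Several ingredients come from earlier work. Nowak and Roncal \cite{NR} viewed the Bessel operator as a bounded perturbation of a Jacobi operator in order to estimate heat kernels. The study of sums of eigenfunctions through the $N$-particle equation for their determinant is an idea of Gelfand (see \cite{BH2}). The maximum principle was applied to logarithmic derivatives of ground states in \cite{SWYY}, and with bounds independent of the dimension in \cite{HS}. The polynomial computation behind Theorem 1.2 follows the method of Szeg\H{o} \cite{Sz1} and of Widom and Wilf \cite{WW}.

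\bigskip

As an application, let $0<L<T$ and consider the impulse controlled equation
\begin{equation}\label{imp}
\left\{\begin{array}{ll}
y'(t)+\cP y(t)=0\ , & t\in(0,T)\setminus\{L\}\ ,\\
y(0)=y^{0}\ ,\quad y(L)=y(L_{-})+1_{\omega}f\ . &
\end{array}\right.
\end{equation}
Let $\mathcal{C}(\varepsilon)$ be the infimum of the constants $\mathcal{C}$ such that for every $y^{0}\in L^{2}(0,1)$ there is $f\in L^{2}(\omega)$ with $\|f\|_{\omega}^{2}\leq\mathcal{C}\|y^{0}\|^{2}$ and $\|y(T)\|^{2}\leq\varepsilon\|y^{0}\|^{2}$. From \cite[Corollary 3.1]{BP} and \cite{BPS} one gets $\ln\mathcal{C}(\varepsilon)\leq C\sqrt{\ln(1/\varepsilon)}$ for small $\varepsilon$. We obtain an equivalent.

\begin{statement}{Theorem 1.4}
Let $\alpha$ and $\omega$ be as in Theorem 1.3 (i). Then
\[
\ln\mathcal{C}(\varepsilon)\sim\gamma_{\alpha}(\overline{\omega})\sqrt{\frac{\ln(1/\varepsilon)}{2(T-L)}}\qquad\text{as }\varepsilon\to0\ .
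\]
\end{statement}

Section 2 contains an inequality for determinants of eigenfunctions, the comparison with polynomials, and the proofs of Theorems 1.1 to 1.3. In Section 3 we prove Theorem 1.4 and bound the cost of null controls supported in a measurable subset of a cube.

\section{Key inequalities}

We first reduce $\cP$ to a perturbed Jacobi operator and state the determinant inequality. We then derive the spectral inequalities from it, and prove it last.

\subsection{Reduction to a Jacobi operator}

Let $\Pi_{N}$ be the space of real polynomials of degree at most $N-1$. For $t\in(-1,1)$, $\theta\in(0,\pi)$ and $x\in(0,1)$, set
\[
\rho(t)=(1-t)^{\nu}(1+t)^{1/2}\ ,\quad w(\theta)=\Big(\sin\frac{\theta}{2}\Big)^{\nu+1/2}\cos\frac{\theta}{2}\ ,\quad G(x)=x^{-\alpha/4}w(\pi x^{\kappa})\ .
\]
With $\theta=\pi x^{\kappa}$ and $t=\cos\theta$, we have $G^{2}dx=(\pi\kappa)^{-1}w^{2}d\theta=C_{\alpha}\,\rho\,|dt|$ for a constant $C_{\alpha}>0$. Hence, for measurable $\omega$ and $u$,
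\begin{equation}\label{cv}
\int_{\omega}G(x)^{2}u(\xi(x))^{2}dx=C_{\alpha}\int_{\xi(\omega)}u^{2}\rho\,dt\ .
\end{equation}
The Jacobi operator is
\[
\cJ=-\frac{1}{\rho}\frac{d}{dt}\Big((1-t^{2})\rho\frac{d}{dt}\Big)=-\frac{1}{w^{2}}\frac{d}{d\theta}\Big(w^{2}\frac{d}{d\theta}\Big)\ .
\]
We take its self-adjoint realization in $L^{2}(\rho\,dt)$ whose eigenfunctions are the Jacobi polynomials $P_{n}^{(\nu,1/2)}$, with eigenvalues $n(n+\nu+3/2)$, $n\geq0$.

\begin{statement}{Lemma 2.1}
Define $V$ on $[-1,1]$ by
\[
V(\cos\theta)=W(\theta)=\Big(\nu^{2}-\frac14\Big)\Big(\frac{1}{\theta^{2}}-\frac{1}{4\sin^{2}(\theta/2)}\Big)\ ,\qquad\theta\in[0,\pi]\ .
\]
Then $W$ has Lipschitz constant $\mathrm{Lip}(W)=2|\nu^{2}-\frac14|/\pi^{3}$. The eigenvalues of $\cJ+V$ are simple, and $\Phi_{n}=G\cdot(u_{n}\circ\xi)$, where $u_{n}$ is an eigenfunction for the $n$-th one. Moreover,
\begin{equation}\label{zeros}
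\max\Big(\nu,\pi\big(n-\tfrac14\big)\Big)\leq j_{\nu,n}\leq\pi\Big(n+\frac{\nu}{2}\Big)\ .
\end{equation}
\end{statement}

\Proof The function $\frac{1}{4\sin^{2}(\theta/2)}-\theta^{-2}=\sum_{k\neq0}(\theta-2\pi k)^{-2}$ is positive, smooth, even and convex on $[-\pi,\pi]$. Its derivative at $\pi$ is $2/\pi^{3}$. This gives $\mathrm{Lip}(W)$.

Define $u_{n}$ by $\Phi_{n}=G\cdot(u_{n}\circ\xi)$. By (\ref{cv}), the $u_{n}$ form an orthogonal basis of $L^{2}(\rho\,dt)$. By (\ref{eig}), $U_{n}(\theta)=u_{n}(\cos\theta)$ is a multiple of $\sqrt{\theta}J_{\nu}(j_{\nu,n}\theta/\pi)/w(\theta)$, so it is smooth on $[0,\pi]$. Bessel's equation and the identity
\[
\frac{w''}{w}=\frac{\nu^{2}-1/4}{4\sin^{2}(\theta/2)}-\Big(\frac{\nu}{2}+\frac34\Big)^{2}
\]
give $-w^{-2}(w^{2}U_{n}')'+WU_{n}=\mu_{n}U_{n}$ with $\mu_{n}=j_{\nu,n}^{2}/\pi^{2}-(\frac{\nu}{2}+\frac34)^{2}$. Since $w(0)=w(\pi)=0$, two integrations by parts show that $\int u_{n}(\cJ p)\rho=\int(\mu_{n}-V)u_{n}p\,\rho$ for every polynomial $p$. The polynomials are a core for $\cJ$, so $u_{n}\in D(\cJ)$ and $(\cJ+V)u_{n}=\mu_{n}u_{n}$. By completeness there are no other eigenvalues.

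It is classical that $j_{\nu,n}$ increases with $\nu$, that $j_{\nu,1}>\nu$ and that $j_{0,n}>\pi(n-\frac14)$ (see \cite[Chapter XV]{Wa}). This proves the lower bound in (\ref{zeros}). For $\nu\leq1/2$ we get $j_{\nu,n}\leq j_{1/2,n}=\pi n$. For $\nu\geq1/2$ we have $V\leq0$, and the min-max principle gives $\mu_{n}\leq(n-1)(n+\nu+\frac12)$, that is $j_{\nu,n}\leq\pi(n+\frac{\nu}{2}-\frac14)$.\fin

\subsection{Inequality for the determinant of the eigenfunctions}

The next theorem holds for any Lipschitz perturbation of $\cJ$. Its constant improves as $N$ grows.

\begin{statement}{Theorem 2.1}
Let $\nu\geq0$ and $N\geq1$. Let $V$ be a real function on $[-1,1]$ such that $W(\theta)=V(\cos\theta)$ is Lipschitz. Assume that the eigenvalues $\mu_{1}<\mu_{2}<\cdots$ of $\cJ+V$ are simple, and let $u_{1},u_{2},\dots$ be corresponding eigenfunctions. On the $N$-tuples $\mathbf{t}=(t_{1},\dots,t_{N})$ of distinct points of $(-1,1)$, the symmetric function
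\[
\cR(\mathbf{t})=\frac{\det\big(u_{j}(t_{i})\big)_{1\leq i,j\leq N}}{\prod_{i<k}(t_{k}-t_{i})}
\]
does not vanish and has constant sign. If $\mathbf{t}$ and $\mathbf{t}'$ have $N-1$ points in common, then
\[
\frac{\cR(\mathbf{t})}{\cR(\mathbf{t}')}\leq\exp\left(\frac{4\pi\,\mathrm{Lip}(W)}{4N+2\nu-1}\right)\ .
\]
\end{statement}

For the potential of Lemma 2.1, the right-hand side is $e^{\delta_{N}}$, where
\begin{equation}\label{delta}
\delta_{N}=\frac{2\,|4\nu^{2}-1|}{\pi^{2}(4N+2\nu-1)}\leq\frac{2}{\pi^{2}}|2\nu-1|\ .
\end{equation}

\subsection{Pointwise comparison of a sum of eigenfunctions with a polynomial}

\begin{statement}{Corollary 2.1}
Let $\alpha\in[0,2)$ and $N\geq1$. For every $f\in\cE_{N}$ there is $p\in\Pi_{N}$, and for every $p\in\Pi_{N}$ there is $f\in\cE_{N}$, such that
\[
f(x)=e^{\eta(x)}\,G(x)\,p(\xi(x))\quad\text{with}\quad|\eta(x)|\leq\delta_{N}/2\ ,\qquad\text{for all }x\in(0,1)\ .
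\]
\end{statement}

\Proof By Lemma 2.1, $f=G\cdot(u\circ\xi)$ with $u\in\mathrm{span}\{u_{1},\dots,u_{N}\}$. For $t\in(-1,1)$, consider the closed convex set
\[
X_{t}=\big\{p\in\Pi_{N}\ ;\ p(t)=s\,u(t)\text{ for some }s\in[e^{-\delta_{N}/2},e^{\delta_{N}/2}]\big\}\ .
\]
We have to show that all the $X_{t}$ have a common point.

Take distinct points $t_{0},\dots,t_{N}$. Let $\Delta_{i}$ and $\cR_{i}$ be the Vandermonde determinant and the value of $\cR$ for the tuple in which $t_{i}$ is omitted. A vector $(y_{0},\dots,y_{N})$ consists of the values at these points of an element of $\Pi_{N}$ if and only if $\sum_{i}(-1)^{i}\Delta_{i}y_{i}=0$. On the other hand, the determinant of the values of $u,u_{1},\dots,u_{N}$ at these points vanishes. Expanding it along the first column, we get
\[
\sum_{i=0}^{N}(-1)^{i}\Delta_{i}\,\cR_{i}\,u(t_{i})=0\ .
\]
Any two of the $N+1$ tuples have $N-1$ points in common. By Theorem 2.1, there is therefore $c\neq0$ such that $c\cR_{i}\in[e^{-\delta_{N}/2},e^{\delta_{N}/2}]$ for all $i$. The numbers $y_{i}=c\cR_{i}u(t_{i})$ are then the values of some $p\in X_{t_{0}}\cap\dots\cap X_{t_{N}}$.

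Since $\dim\Pi_{N}=N$, Helly's theorem shows that every finite family of sets $X_{t}$ has a common point. The intersection of $N$ of them is compact, so the whole family has a common point. For the converse, exchange the roles of $\Pi_{N}$ and $\mathrm{span}\{u_{1},\dots,u_{N}\}$. This replaces $\Delta_{i}$ by $\Delta_{i}\cR_{i}\neq0$ and $\cR_{i}$ by $1/\cR_{i}$.\fin

Together with (\ref{cv}), this gives, for every set $\omega$ of positive measure,
\begin{equation}\label{KQ}
e^{-2\delta_{N}}\leq\frac{K_{N}(\omega)}{Q_{N}(\omega)}\leq e^{2\delta_{N}}\ ,\qquad\text{where}\quad Q_{N}(\omega)=\sup_{p\in\Pi_{N}\setminus\{0\}}\frac{\int_{-1}^{1}p^{2}\rho}{\int_{\xi(\omega)}p^{2}\rho}\ .
\end{equation}

\subsection{Proof of Theorems 1.1, 1.2, 1.3 and 2.1}

\subsubsection{Proof of the spectral inequality}

We prove Theorem 1.1. Write $m=|\omega|$ and $N=N(\Lambda)$.

\bigskip

\textit{Proof of (i).} We may assume $N\geq1$. We use the Remez inequality \cite[Section 5.1]{BE} in the following form: if $S\subset[-1,1]$ has positive measure and $p\in\Pi_{N}$, then $\max_{[-1,1]}|p|\leq(8/|S|)^{N-1}\sup_{S}|p|$.

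For $r\in[0,1]$ we have $\sin\frac{\pi r}{2}\geq r$ and $\cos\frac{\pi r}{2}\geq1-r$. Also $1-x^{\kappa}\geq\kappa(1-x)$, because $\kappa\leq1$. Hence
\begin{align*}
G(x)&\geq x^{\max(1-\alpha,0)}(1-x^{\kappa})\geq\kappa\,x(1-x)\ ,\\
|\xi'(x)|&\geq2\pi\kappa\,x^{2\kappa-1}(1-x^{\kappa})\geq2\pi\kappa^{2}x(1-x)\ .
\end{align*}
The set $\omega_{1}=\omega\cap[\frac m4,1-\frac m4]$ has measure at least $m/2$. On it $x(1-x)\geq m/6$, so that $G\geq\kappa m/6$ and $|\xi'|\geq\kappa^{2}m$.

Let $p\in\Pi_{N}$ satisfy $\int_{\omega}G^{2}(p\circ\xi)^{2}=1$. Then $\int_{\omega_{1}}(p\circ\xi)^{2}\leq36/(\kappa m)^{2}$. By Chebyshev's inequality, $(p\circ\xi)^{2}\leq144/(\kappa^{2}m^{3})$ on a set $\omega_{2}\subset\omega_{1}$ of measure at least $m/4$. Since $|\xi(\omega_{2})|\geq(\kappa m)^{2}/4$, the Remez inequality gives
\[
\max_{[-1,1]}p^{2}\leq\Big(\frac{32}{(\kappa m)^{2}}\Big)^{2N-2}\frac{144}{\kappa^{2}m^{3}}\ .
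\]
As $\int_{0}^{1}G^{2}=(\pi\kappa)^{-1}\int_{0}^{\pi}w^{2}\leq1/(2\kappa)$, we obtain
\[
Q_{N}(\omega)\leq\frac{72\cdot32^{2N-2}}{(\kappa m)^{4N-1}}\leq\Big(\frac{6}{\kappa m}\Big)^{4N-1}\ .
\]
Put $q=\frac{4}{\pi}j_{\nu,N}$. By (\ref{zeros}), $4N-1\leq q$ and $|2\nu-1|\leq2j_{\nu,N}$. Then (\ref{delta}) gives $2\delta_{N}\leq\frac{2}{\pi}q\leq q\ln2$, and (\ref{KQ}) yields
\[
K_{N}(\omega)\leq\Big(\frac{12}{\kappa m}\Big)^{q}\ ,\qquad q=\frac{4\sqrt{\lambda_{N}}}{\pi\kappa}\leq\frac{8\sqrt{\Lambda}}{\pi(2-\alpha)}\ .
\]

\bigskip

\textit{Proof of (ii).} We have $\kappa\leq1$ and $\kappa\nu\leq1/2$, so (\ref{zeros}) gives $\sqrt{\Lambda}<\kappa j_{\nu,N+1}\leq\pi(\kappa N+\frac54)$. For $\Lambda\geq36$ this implies $\kappa N>1/2$, and therefore
\begin{equation}\label{Nlow}
N\geq\max(1,\nu)\ ,\qquad4N-1\geq\frac{1}{\kappa}\Big(\frac{4\sqrt{\Lambda}}{\pi}-6\Big)\geq\frac{8(\sqrt{\Lambda}-5)}{\pi(2-\alpha)}\ .
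\end{equation}
In the variable $s=(1+t)/2=\cos^{2}(\pi x^{\kappa}/2)$, the set $\omega$ becomes an interval $(0,s_{0})$ with
\[
\sqrt{s_{0}}\leq\frac{\pi}{2}\big(1-(1-m)^{\kappa}\big)\leq\frac{\pi\kappa}{2}\ln\frac{1}{1-m}\leq\pi\kappa m\ .
\]
The polynomial $p=s^{N-1}$ gives
\[
Q_{N}(\omega)\geq\frac{2^{-\nu}\int_{0}^{1/2}s^{2N-3/2}ds}{\int_{0}^{s_{0}}s^{2N-3/2}ds}\geq2^{-\nu}\big(\sqrt2\,\pi\kappa m\big)^{-(4N-1)}\ .
\]
By (\ref{delta}) and (\ref{Nlow}), $2\delta_{N}+\nu\ln2\leq2\nu+1\leq4N-1$. Since $e\sqrt2\,\pi\kappa\leq7(2-\alpha)$, (\ref{KQ}) yields $K_{N}(\omega)\geq(7(2-\alpha)m)^{-(4N-1)}$. If $7(2-\alpha)m\leq1$, we conclude by (\ref{Nlow}). Otherwise the claim follows from $K_{N}(\omega)\geq1$.\fin

\subsubsection{Proof of Theorem 1.2}

Since $\delta_{N}\to0$, it suffices by (\ref{KQ}) to study $Q_{N}(\omega)$. Write
\[
\cI_{0}=F_{N}(R_{0},R_{1},\nu,\tfrac12)\ ,\qquad\cI_{1}=F_{N}(R_{1},R_{0},\tfrac12,\nu)\ .
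\]
Let $p_{n}$ be the orthonormal polynomials for the weight $\rho$ on $(A,B)=\xi(\omega)$, and let $k_{N}(t,t')=\sum_{n<N}p_{n}(t)p_{n}(t')$. The test functions $k_{N}(\cdot,\pm1)$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{trace}
\max_{\pm}\int_{-1}^{1}\frac{k_{N}(t,\pm1)^{2}}{k_{N}(\pm1,\pm1)}\rho(t)\,dt\leq Q_{N}(\omega)\leq\int_{-1}^{1}k_{N}(t,t)\rho(t)\,dt\ .
\end{equation}

Put $l=(B-A)/2$. For $t\notin[A,B]$, define $z=z(t)$ by $t=\frac{A+B}{2}+\frac l2(z+z^{-1})$ and $|z|>1$. Szeg\H{o}'s theorem \cite[Theorem 12.1.2]{Sz2} states that
\[
p_{n}(t)\sim\frac{z^{n}}{\sqrt{2\pi}\,D(1/z)}
\]
locally uniformly outside $[A,B]$. Here $D$ is the outer function in the unit disc with $D(0)>0$ and $|D(e^{i\varphi})|^{2}=l\,|\sin\varphi|\,\rho(\frac{A+B}{2}+l\cos\varphi)$. In our case
\[
D(\zeta)^{2}=\frac l2(1-\zeta^{2})\Big[\frac{lR_{0}}{2}\Big(1-\frac{\zeta}{R_{0}}\Big)^{2}\Big]^{\nu}\Big[\frac{lR_{1}}{2}\Big(1+\frac{\zeta}{R_{1}}\Big)^{2}\Big]^{1/2}\ .
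\]

Assume $B<1$, so that $z(1)=R_{0}>1$, and fix $B'\in(B,1)$. Uniformly for $t,t'\in[B',1]$, with $z'=z(t')$,
\begin{equation}\label{ker}
k_{N}(t,t')\sim\frac{(zz')^{N}}{2\pi(zz'-1)D(1/z)D(1/z')}\ .
\end{equation}
The function $\ln z(t)$ has a positive derivative on $[B',1]$, equal to $2/(l(R_{0}-R_{0}^{-1}))$ at $t=1$. The substitution $t=1-s/N$ and dominated convergence show that both
\[
\int_{B'}^{1}k_{N}(t,t)\rho\,dt\qquad\text{and}\qquad\int_{B'}^{1}\frac{k_{N}(t,1)^{2}}{k_{N}(1,1)}\rho\,dt
\]
are equivalent to
\[
\frac{R_{0}^{2N}}{2\pi(R_{0}^{2}-1)D(1/R_{0})^{2}}\ \sqrt2\ \Gamma(\nu+1)\Big(\frac{l(R_{0}-R_{0}^{-1})}{4N}\Big)^{\nu+1}=\cI_{0}\ .
\]
The last equality uses $4/l=(R_{0}+R_{1})(1+R_{0}^{-1}R_{1}^{-1})$. The zeros of the $p_{n}$ lie in $(A,B)$, so $k_{N}(t,t)\leq k_{N}(B',B')=o(\cI_{0})$ on $[B,B']$. If $A>-1$, the interval $(-1,A)$ contributes $\cI_{1}$ in the same way. Finally $\int_{A}^{B}k_{N}(t,t)\rho=N$. Thus (\ref{trace}) becomes
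\[
(1+o(1))\max(\cI_{0},\cI_{1})\leq Q_{N}(\omega)\leq(1+o(1))(\cI_{0}+\cI_{1})\ .
\]
Outside the symmetric case, one of $\cI_{0},\cI_{1}$ is negligible with respect to the other, and the result follows.

In the symmetric case, $\rho$ is even and $A=-B$. Even and odd polynomials are then orthogonal for both quadratic forms in the definition of $Q_{N}$. Hence $Q_{N}=\max(\widetilde Q_{N},\widetilde Q_{N-1})$, where $\widetilde Q_{N}$ is the supremum over the span of $p_{N-1},p_{N-3},\dots$. The kernel $\widetilde k_{N}$ of this span satisfies (\ref{ker}) with the additional factor $zz'/(zz'+1)$. We apply (\ref{trace}) to $\widetilde k_{N}$. Since $\widetilde k_{N}(\cdot,1)^{2}$ is even, both endpoints now contribute to the lower bound as well. Therefore $\widetilde Q_{N}\sim\frac{R_{0}^{2}}{R_{0}^{2}+1}(\cI_{0}+\cI_{1})$, and $\widetilde Q_{N-1}\sim R_{0}^{-2}\widetilde Q_{N}$.\fin

\subsubsection{Proof of Theorem 1.3}

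For a nonempty compact set $S\subsetneq[-1,1]$, put
\[
M_{N}(S)=\sup_{p\in\Pi_{N}\setminus\{0\}}\frac{\max_{[-1,1]}|p|}{\max_{S}|p|}\ .
\]
Assume that $S$ has positive capacity. The Bernstein-Walsh lemma \cite[Theorem 5.5.7]{Ra} states that $|p(t)|\leq e^{ng_{S}(t)}\max_{S}|p|$ for $\deg p\leq n$ and $t\notin S$. It also gives $\frac1n\ln(|q_{n}(t)|/\max_{S}|q_{n}|)\to g_{S}(t)$ for the Fekete polynomials $q_{n}$ of $S$, which are real. Hence
\begin{equation}\label{BW}
\lim_{N\to\infty}\frac1N\ln M_{N}(S)=\sup_{[-1,1]\setminus S}g_{S}\ .
\end{equation}
This limit is finite, because $g_{S}(t)=\int\ln|t-s|\,d\sigma(s)-\ln\mathrm{cap}(S)$, where $\sigma$ is the equilibrium measure.

Formula (\ref{BW}) also holds when $S\subset(-1,1)$ has capacity zero. Indeed, the closed $\epsilon$-neighbourhoods $S_{\epsilon}$ of $S$ in $\mathbb{R}$ satisfy $M_{N}(S)\geq M_{N}(S_{\epsilon})$, and $g_{S_{\epsilon}}(1)\geq\ln\mathrm{dist}(1,S_{\epsilon})-\ln\mathrm{cap}(S_{\epsilon})\to+\infty$ as $\epsilon\to0$.

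Next, let $I\subset[-1,1]$ be a closed interval of positive length and $p\in\Pi_{N}$. Markov's inequality $\max_{I}|p'|\leq2N^{2}|I|^{-1}\max_{I}|p|$ shows that $|p|\geq\frac12\max_{I}|p|$ on a subinterval of length $|I|/(4N^{2})$. Therefore, with $C=C(I,\nu)$,
\begin{equation}\label{Nik}
C^{-1}N^{-C}\max_{I}p^{2}\leq\int_{I}p^{2}\rho\leq C\max_{I}p^{2}\ .
\end{equation}

In case (i), (\ref{KQ}) and (\ref{Nik}) give $\ln K_{N}(\omega)=2\ln M_{N}(\xi(\overline\omega))+O(\ln N)$. In case (ii), $G$ lies between two positive constants on $E$, so Corollary 2.1, (\ref{cv}) and (\ref{Nik}) give $\ln K_{N}^{\infty}(E)=2\ln M_{N}(\xi(E))+O(\ln N)$. By (\ref{zeros}), $N(\Lambda)\sim\frac{2\sqrt{\Lambda}}{\pi(2-\alpha)}$, and both limits follow from (\ref{BW}). Finally, $\xi$ is bi-Lipschitz on $E$, so $\xi(E)$ has positive capacity if and only if $E$ does.\fin

\subsubsection{Proof of Theorem 2.1}

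There are four steps. In the first three, $V$ is a polynomial.

\bigskip

\textit{First step. The function $\ln|\cR|$ is analytic on the closed cube.} We need a form of Sturm's theorem which also counts the zeros at the two singular endpoints. It is proved in Section 2.4.5.

\begin{statement}{Lemma 2.2}
Let $V$ be a real polynomial. Then the eigenvalues of $\cJ+V$ are simple and the $u_{j}$ are analytic on $[-1,1]$. A nonzero element of $\mathrm{span}\{u_{1},\dots,u_{N}\}$ has at most $N-1$ zeros in $[-1,1]$, counted with multiplicity.
\end{statement}

In terms of divided differences, $\cR(\mathbf{t})=\det\big(u_{j}[t_{1},\dots,t_{i}]\big)_{i,j}$. So $\cR$ extends to a symmetric analytic function on $[-1,1]^{N}$. If it vanished at some $\mathbf{t}$, a nonzero combination $u$ of $u_{1},\dots,u_{N}$ would satisfy $u[t_{1},\dots,t_{i}]=0$ for all $i\leq N$. It would then have $N$ zeros counted with multiplicity, contrary to Lemma 2.2. Thus $\cR$ has constant sign, and
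\[
h(\theta_{1},\dots,\theta_{N})=\ln|\cR(\cos\theta_{1},\dots,\cos\theta_{N})|
\]
is real analytic on $\mathbb{R}^{N}$. It is symmetric, and it is even and $2\pi$-periodic in each variable.

\bigskip

\textit{Second step. An equation for $h$.} On $(0,\pi)^{N}$, set
\[
\Psi=\det\big(w(\theta_{i})u_{j}(\cos\theta_{i})\big)\ ,\qquad\Psi_{0}=\prod_{i}w(\theta_{i})\prod_{i<k}(\cos\theta_{k}-\cos\theta_{i})\ ,
\]
so that $\Psi=\pm e^{h}\Psi_{0}$. The function $\psi_{j}(\theta)=w(\theta)u_{j}(\cos\theta)$ solves $\psi_{j}''=(w''/w+W-\mu_{j})\psi_{j}$. Hence
\[
\Delta\Psi=\Big(\sum_{i}\big(w''/w+W\big)(\theta_{i})-\sum_{j\leq N}\mu_{j}\Big)\Psi\ .
\]
Up to a constant factor, $\Psi_{0}$ is the same determinant for $V=0$, so it solves the corresponding equation. Computing $\Delta\Psi/\Psi-\Delta\Psi_{0}/\Psi_{0}$ where $\Psi_{0}\neq0$, we find
\[
\Delta h+|\nabla h|^{2}+2\nabla\ln|\Psi_{0}|\cdot\nabla h=\sum_{i}W(\theta_{i})+\mathrm{const}\ .
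\]
Now $|\Psi_{0}|$ is a constant multiple of $\prod_{\phi}|\sin(\phi/2)|^{m_{\phi}}$, where $\phi$ runs over the affine functions
\[
\theta_{i}\ \ (m_{\phi}=\nu+\tfrac12)\ ,\qquad\theta_{i}-\pi\ \ (m_{\phi}=1)\ ,\qquad\theta_{i}\pm\theta_{k},\ i<k\ \ (m_{\phi}=1)\ .
\]
For each $\phi$, write $\beta=\nabla\phi$, $\partial_{\beta}=\beta\cdot\nabla$ and $\mathcal{A}_{\phi}=\cot(\phi/2)\,\partial_{\beta}h$. The equation reads
\begin{equation}\label{pde}
\Delta h+|\nabla h|^{2}+\sum_{\phi}m_{\phi}\mathcal{A}_{\phi}=\sum_{i}W(\theta_{i})+\mathrm{const}\ .
\end{equation}
By its symmetries, $h$ is invariant under the orthogonal reflection in every hyperplane $\{\phi=2\pi n\}$, $n\in\mathbb{Z}$. This allows us to handle the singular coefficients by the following lemma, proved in Section 2.4.6.

\begin{statement}{Lemma 2.3}
Each $\mathcal{A}_{\phi}$ extends to a real analytic function on $\mathbb{R}^{N}$. If $\partial_{1}h$ attains its maximum at $\theta^{*}\in\mathbb{R}^{N}$ and $\beta_{1}\partial_{\beta}h(\theta^{*})\geq0$, then
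\[
\partial_{1}\mathcal{A}_{\phi}(\theta^{*})\leq-\tfrac12\beta_{1}\partial_{\beta}h(\theta^{*})\ .
\]
\end{statement}

In particular, by analyticity, (\ref{pde}) holds on all of $\mathbb{R}^{N}$.

\bigskip

\textit{Third step. The maximum principle.} By periodicity, $\partial_{1}h$ attains its maximum $M$ at some point $\theta^{*}$. Since $h$ is symmetric and even in each variable, $|\partial_{k}h|\leq M$ everywhere, for every $k$. At $\theta^{*}$, the quantity $\beta_{1}\partial_{\beta}h$ equals $M$ for $\phi=\theta_{1}$ and for $\phi=\theta_{1}-\pi$. It equals $M\pm\partial_{k}h$ for $\phi=\theta_{1}\pm\theta_{k}$, and $0$ for the other $\phi$. It is thus always nonnegative, and
\[
\sum_{\phi}m_{\phi}\,\beta_{1}\partial_{\beta}h(\theta^{*})=\big(\nu+\tfrac32\big)M+2(N-1)M\ .
\]
We differentiate (\ref{pde}) with respect to $\theta_{1}$. At $\theta^{*}$ we have $\nabla\partial_{1}h=0$ and $\Delta\partial_{1}h\leq0$, so Lemma 2.3 gives
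\[
-\mathrm{Lip}(W)\leq W'(\theta_{1}^{*})\leq\sum_{\phi}m_{\phi}\,\partial_{1}\mathcal{A}_{\phi}(\theta^{*})\leq-\frac{4N+2\nu-1}{4}\,M\ .
\]
When one variable moves in $[0,\pi]$, $h$ changes by at most $\pi M\leq4\pi\,\mathrm{Lip}(W)/(4N+2\nu-1)$. This proves the theorem for polynomial $V$.

\bigskip

\textit{Fourth step. Approximation.} In general, $W$ is even, $2\pi$-periodic and Lipschitz on $\mathbb{R}$. Its Fej\'er means have the form $V_{n}(\cos\theta)$ with $V_{n}$ a polynomial. They converge uniformly to $W$, and their Lipschitz constants are at most $\mathrm{Lip}(W)$. As the $\mu_{j}$ are simple, the first $N$ eigenfunctions of $\cJ+V_{n}$, suitably normalized, converge to $u_{1},\dots,u_{N}$ in $L^{2}(\rho\,dt)$. Along a subsequence, they converge almost everywhere and the associated quotients of determinants all have the same sign, say positive.

Let $e^{\delta}$ be the bound in the theorem. In the limit,
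\[
0\leq\cR(\mathbf{t})\leq e^{\delta}\,\cR(\mathbf{t}')
\]
whenever $\mathbf{t},\mathbf{t}'$ have $N-1$ points in common and have their entries in a fixed set of full measure. The $u_{j}$ solve a regular differential equation in $(-1,1)$, so they are continuous there, and the restriction to that set can be dropped. If $\cR$ vanished at one tuple, then, changing one point at a time, it would vanish at all of them. This is impossible because $u_{1},\dots,u_{N}$ are linearly independent.\fin

\subsubsection{Proof of Lemma 2.2}

In the basis of orthonormal Jacobi polynomials, multiplication by $t$ is a bounded tridiagonal matrix. Hence multiplication by $V$ preserves $D(\cJ^{k})$ for every $k$. From $\cJ u_{j}=(\mu_{j}-V)u_{j}$ we get $u_{j}\in\bigcap_{k}D(\cJ^{k})$, so the Jacobi coefficients of $u_{j}$ decay faster than any power. By (\ref{Nik}) with $I=[-1,1]$, $u_{j}$ is bounded.

The points $1$ and $-1$ are regular singular points of the equation, with exponents $\{0,-\nu\}$ and $\{0,-1/2\}$. By Frobenius' method, at each of them one solution is analytic and takes the value $1$, while every independent solution is unbounded. Therefore $u_{j}$ is analytic on $[-1,1]$, $u_{j}(\pm1)\neq0$, and $\mu_{j}$ is simple.

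The zeros of $u_{j}$ are interior, hence simple, and there are at most $j-1$ of them. Otherwise the restrictions of $u_{j}$ to its nodal intervals would span a space of Lipschitz functions, of dimension at least $j+1$, on which the Rayleigh quotient equals $\mu_{j}$. This would force $\mu_{j+1}\leq\mu_{j}$. In particular, $u_{1}$ does not vanish.

We now follow Liouville's argument (see \cite{BH1}). Let $Z(u)$ be the number of zeros of $u$ in $[-1,1]$, counted with multiplicity. Let $u=\sum_{j\leq n}b_{j}u_{j}$ with $b_{n}\neq0$ and $n\leq N$. We may assume $n\geq2$. With $v=u/u_{1}$ and $\mathcal{L}=\cJ+V-\mu_{1}$, we have
\[
\mathcal{L}u=-\frac{1}{\rho u_{1}}\big((1-t^{2})\rho u_{1}^{2}v'\big)'=-u_{1}\big((1-t^{2})v''+\chi v'\big)\ ,
\]
where $\chi$ is analytic on $[-1,1]$. By Rolle's theorem, $Z(v')\geq Z(u)-1$. The function $(1-t^{2})\rho u_{1}^{2}v'$ vanishes at $\pm1$. By Rolle's theorem again, $\mathcal{L}u$ has at least one more zero in $(-1,1)$ than $v'$. By the second expression, $\mathcal{L}u$ vanishes at each endpoint at least to the same order as $v'$. Hence $Z(\mathcal{L}u)\geq Z(u)$.

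Finally, $(\mu_{n}-\mu_{1})^{-k}\mathcal{L}^{k}u\to b_{n}u_{n}$ in $C^{1}([-1,1])$, and the zeros of the limit are simple and interior. For large $k$ we conclude that $Z(u)\leq Z(\mathcal{L}^{k}u)=Z(u_{n})\leq N-1$.\fin

\subsubsection{Proof of Lemma 2.3}

Near a hyperplane $H=\{\phi=2\pi n\}$, write the variable as $y+s\beta$ with $y\in H$. Then $\partial_{\beta}=\partial_{s}$ and $\cot(\phi/2)=\cot(s|\beta|^{2}/2)$. The function $h$ is even in $s$, so $h=h_{0}(y)+s^{2}h_{2}(y)+O(s^{4})$. It follows that $\mathcal{A}_{\phi}$ is analytic across $H$ and that
\begin{equation}\label{wall}
\mathcal{A}_{\phi}-\frac{2}{|\beta|^{2}}\partial_{\beta}^{2}h=O(s^{2})\ .
\end{equation}

Suppose that $\theta^{*}$ lies on such a hyperplane. Then $\partial_{\beta}h(\theta^{*})=0$, and the gradient of the left-hand side of (\ref{wall}) vanishes at $\theta^{*}$. Since $\theta^{*}$ is a maximum point of $\partial_{1}h$,
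\[
\partial_{1}\mathcal{A}_{\phi}(\theta^{*})=\frac{2}{|\beta|^{2}}\partial_{\beta}^{2}\partial_{1}h(\theta^{*})\leq0=-\tfrac12\beta_{1}\partial_{\beta}h(\theta^{*})\ .
\]
Otherwise we use $\partial_{\beta}\partial_{1}h(\theta^{*})=0$, which gives
\[
\partial_{1}\mathcal{A}_{\phi}(\theta^{*})=-\frac{\beta_{1}\partial_{\beta}h(\theta^{*})}{2\sin^{2}(\phi(\theta^{*})/2)}\leq-\tfrac12\beta_{1}\partial_{\beta}h(\theta^{*})\ .
\]
\fin

\section{Applications of the spectral inequality}

\subsection{Cost of approximate impulse control}

We prove Theorem 1.4. Write $\gamma=\gamma_{\alpha}(\overline\omega)$ and $\Lambda_{\varepsilon}=\frac{\ln(1/\varepsilon)}{2(T-L)}$, and fix $r\in(0,1)$. The positive constants $c,C$ below do not depend on $\varepsilon$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^{2}(0,1)$.

\bigskip

\textit{Step 1: Upper bound.} Let $\Lambda=(1+r)\Lambda_{\varepsilon}$, $N=N(\Lambda)$ and $K=K_{N}(\omega)$. Since $\|\cdot\|_{\omega}$ is a Euclidean norm on $\cE_{N}$, there is $f\in\cE_{N}$ such that
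\[
\int_{\omega}f\varphi=-\langle e^{-L\cP}y^{0},\varphi\rangle\qquad\text{for all }\varphi\in\cE_{N}\ .
\]
Taking $\varphi=f$ gives $\|f\|_{\omega}^{2}\leq K\|y^{0}\|^{2}$. With this control in (\ref{imp}), $y(L)$ is orthogonal to $\cE_{N}$. Hence
\[
\|y(T)\|^{2}\leq4Ke^{-2(T-L)\Lambda}\|y^{0}\|^{2}=4K\varepsilon^{1+r}\|y^{0}\|^{2}\ .
\]
By Theorem 1.3, $\ln K\sim\gamma\sqrt{\Lambda}$, so $4K\varepsilon^{r}\leq1$ for small $\varepsilon$. Thus $\ln\mathcal{C}(\varepsilon)\leq(\gamma+o(1))\sqrt{(1+r)\Lambda_{\varepsilon}}$.

\bigskip

\textit{Step 2: Lower bound.} Here we use that Corollary 2.1 preserves signs. Let $\Lambda=(1-r)\Lambda_{\varepsilon}$, $N=N(\Lambda)$, $n=\lfloor N/2\rfloor$ and $S=\xi(\overline\omega)$. Choose $q\in\Pi_{n}$ with $\max_{[-1,1]}|q|=1$ and $\max_{S}|q|=1/M_{n}(S)$. Let $\varphi\in\cE_{N}$ be associated with $p=q^{2}$ by Corollary 2.1. Then $\varphi\geq cG\cdot(q\circ\xi)^{2}$, and the same corollary with $N=1$ gives $\Phi_{1}\geq cG$. By (\ref{cv}) and (\ref{Nik}),
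\[
\langle\Phi_{1},\varphi\rangle\geq cN^{-C}\ ,\qquad\|\varphi\|\leq C\ ,\qquad\|\varphi\|_{\omega}\leq CM_{n}(S)^{-2}\ .
\]
Let $\mathcal{C}$ be any admissible constant in the definition of $\mathcal{C}(\varepsilon)$, and let $f$ be a corresponding control for $y^{0}=\Phi_{1}$. Then
\[
e^{-L\lambda_{1}}\langle\Phi_{1},\varphi\rangle=\langle y(T),e^{(T-L)\cP}\varphi\rangle-\int_{\omega}f\varphi\leq\varepsilon^{r/2}\|\varphi\|+\sqrt{\mathcal{C}}\,\|\varphi\|_{\omega}\ .
\]
As $\varepsilon^{r/2}=o(N^{-C})$, we get $\mathcal{C}(\varepsilon)\geq cN^{-2C}M_{n}(S)^{4}$ for small $\varepsilon$. By (\ref{BW}), $\ln\mathcal{C}(\varepsilon)\geq(\gamma+o(1))\sqrt{(1-r)\Lambda_{\varepsilon}}$. Since $r$ is arbitrary, the theorem follows.\fin

\subsection{Null controllability with a measurable set in space}

The constant in Theorem 1.1 depends on $\omega$ only through $|\omega|$, so the inequality extends to products. Let $\Omega=(0,1)^{d}$, let $\alpha_{1},\dots,\alpha_{d}\in[0,2)$, and let
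\[
P=-\sum_{i=1}^{d}\partial_{x_{i}}\big(x_{i}^{\alpha_{i}}\partial_{x_{i}}\big)
\]
be the self-adjoint operator in $L^{2}(\Omega)$ diagonalized by the products of the one-dimensional eigenfunctions. Its boundary controllability is studied in \cite{HMT}.

\begin{statement}{Theorem 3.1}
Let $\omega\subset\Omega$ have positive measure, and set
\[
c_{*}=\sum_{i=1}^{d}\frac{8}{\pi(2-\alpha_{i})}\ln\frac{24\,d}{(2-\alpha_{i})|\omega|}\ .
\]
Every sum $\varphi$ of eigenfunctions of $P$ with eigenvalues at most $\Lambda$ satisfies $\int_{\Omega}\varphi^{2}\leq e^{c_{*}\sqrt{\Lambda}}\int_{\omega}\varphi^{2}$. Moreover, there is an absolute constant $C$ such that, for all $T>0$ and $y^{0}\in L^{2}(\Omega)$, some control $f$ with
\[
\int_{0}^{T}\!\!\int_{\omega}f^{2}\leq\frac{C}{T}\,e^{Cc_{*}^{2}/T}\int_{\Omega}|y^{0}|^{2}
\]
steers the solution of $y'+Py=1_{\omega}f$, $y(0)=y^{0}$, to $y(T)=0$.
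\end{statement}

\Proof We prove the first inequality by induction on $d$, for all $\varphi$ in the tensor product of the $d$ one-dimensional spaces $\cE_{N(\Lambda)}$. The case $d=1$ is Theorem 1.1. For $d\geq2$, let $\omega'$ be the set of $x'\in(0,1)^{d-1}$ whose slice $\{x_{d}\,;\,(x',x_{d})\in\omega\}$ has measure at least $|\omega|/d$. By Fubini's theorem, $|\omega|\leq|\omega'|+|\omega|/d$, that is $|\omega'|/(d-1)\geq|\omega|/d$. For each $x_{d}$, the induction hypothesis bounds the integral of $\varphi^{2}$ over $(0,1)^{d-1}$ by its integral over $\omega'$. For each $x'\in\omega'$, Theorem 1.1 bounds the integral in $x_{d}$ over $(0,1)$ by the integral over the slice. The product of the two constants is at most $e^{c_{*}\sqrt{\Lambda}}$.

For the second assertion we use the quantitative Lebeau-Robbiano theorem of \cite{NTTV}. For a nonnegative self-adjoint operator, it states that a spectral inequality on $\omega$ with constant $e^{c_{*}\sqrt{\Lambda}}$ for all $\Lambda>0$ implies
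\[
\|e^{-TP}u_{0}\|_{L^{2}(\Omega)}^{2}\leq\frac{C}{T}e^{Cc_{*}^{2}/T}\int_{0}^{T}\|e^{-tP}u_{0}\|_{L^{2}(\omega)}^{2}\,dt\ ,
\]
with $C$ absolute. The control is obtained by duality.\fin

For $d=1$ and an interval, Cannarsa, Martinez and Vancostenoble \cite{CMV} showed that the cost blows up at the rate $e^{C/((2-\alpha)^{2}T)}$. Theorem 3.1 gives an upper bound of this form for every measurable set, with the additional factor $\ln^{2}\frac{24}{(2-\alpha)|\omega|}$ in the exponent. We do not claim that this factor is needed for null controllability.

\end{document}
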